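\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ml}{\mathrm{ML}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\pa}{\mathbin{\|}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Alternating Montesinos knots with three tangles]{The slice-ribbon conjecture for alternating Montesinos knots with three tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an alternating Montesinos link with three rational tangles bounds a ribbon surface of Euler characteristic one exactly when its double branched cover bounds a rational homology ball. In particular, every slice knot of this kind is ribbon.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

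Fox's slice-ribbon conjecture predicts that a knot bounding a smooth disc in $D^4$ also bounds a ribbon disc. Lisca \cite{Li} proved it for $2$-bridge knots by determining which lens spaces bound rational homology balls. The next family in line consists of the Montesinos links with three rational tangles. Up to mirror image, such a link with non-zero determinant is the link $\Ml_\Gamma$ of a negative definite star-shaped plumbing graph $\Gamma$ with three legs. We denote the weights by $-a_v$ and the central vertex by $v_0$; here $a_v\ge2$ for $v\ne v_0$. The double branched cover is the boundary $Y_\Gamma$ of the plumbing. Two legs with continued fractions $\alpha_i/\beta_i$ and $\alpha_j/\beta_j$ are \textbf{complementary} if $\beta_i/\alpha_i+\beta_j/\alpha_j=1$.

Lecuona \cite{Le1} proved the conjecture for $\Ml_\Gamma$ under the two hypotheses
\[a_{v_0}\ge3\qquad\text{and}\qquad I(\Gamma):=\sum_v(a_v-3)<-1,\]
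and later for all graphs with complementary legs \cite{Le3}. For pretzel knots see \cite{GJ,Le2,Sa}. The first hypothesis says that the standard diagram of $\Ml_\Gamma$ is alternating. The second one comes from the method: for three legs one cannot make $I$ negative by reversing the orientation. It excludes ribbon knots, such as the one in \cite[Figure~1]{Le1}, which has $I=1$.

For alternating links there is a refinement of the obstruction given by Donaldson's theorem. A positive definite lattice is \textbf{cubiquitous} if it embeds in some $\Z^n$ so as to meet every cube $x+\{0,1\}^n$, $x\in\Z^n$. If the double branched cover of a non-split alternating link bounds a rational homology ball, then both its Goeritz lattices are cubiquitous (\cite{GJ}, \cite[Theorem~1]{GO}). Greene and Owens conjecture the converse, and prove it for lattices of rank $n$ and determinant $4^n$. Other families are studied in \cite{BS,CS}.

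We remove the hypothesis on $I$. Let $\mathcal A$ be the family of all three-legged graphs with $a_{v_0}\ge3$ and $a_v\ge2$ for $v\neq v_0$.

\begin{thm}\label{t:main}
For $\Gamma\in\mathcal A$ the following are equivalent.
\begin{enumerate}
\item $Y_\Gamma$ bounds a smooth rational homology ball.
\item $\Ml_\Gamma$ bounds a ribbon surface $\Sigma\looparrowright S^3$ with $\chi(\Sigma)=1$.
\end{enumerate}
If $\Gamma$ has no complementary legs, these conditions hold if and only if the positive definite lattice of $\Gamma$ is cubiquitous, and then $\Sigma$ can be built with at most two bands.
\end{thm}

\begin{cor}
Every slice alternating Montesinos knot with at most three rational tangles is ribbon.
\end{cor}
\begin{proof}
With fewer than three tangles the knot is $2$-bridge and \cite{Li} applies. Otherwise its reduced Montesinos diagram is alternating \cite{LT}, so up to mirror image it is $\Ml_\Gamma$ with $\Gamma\in\mathcal A$. The double cover of $D^4$ branched over a slice disc is a rational homology ball, and for a knot the surface $\Sigma$ is a disc.
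\end{proof}

We do not treat central weights $-1$ and $-2$, nor graphs with more legs, and we give a criterion rather than a list of graphs.

The proof does not classify lattice embeddings. We embed both Goeritz lattices in a compatible way and count the coefficients of the two embeddings together. The total is too small by $2$ or $3$, whatever the value of $I$. We show that this forces a unit vector in one of a few special positions. That vector determines a band. The band produces an arborescent link, which we identify using an inequality for electrical networks.

Several ingredients come from earlier work. The count is modelled on \cite[Lemmas 2.5, 2.6 and 4.4]{Li}. Reading a band from a unit vector is an idea of \cite{Le1}. Owens and Swenton \cite{OS} search for bands while keeping both Goeritz forms embedded, and our admissible graphs are a version of their bifactorizable diagrams. Move (1) of Lemma~\ref{l:move} is the untongue move (see \cite{Ts}). Lemma~\ref{l:star} is close to the equality case of an inequality of Issa and McCoy \cite{IM} for linear chains.

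Section~\ref{s:cand} describes the special positions and states that one of them occurs (Theorem~\ref{t:cand}). Section~\ref{s:rib} constructs the ribbon surfaces and proves Theorem~\ref{t:main}. The two technical results used there are proved in Sections~\ref{s:net} to~\ref{s:end}.

\section{The candidates}\label{s:cand}

\noindent\textbf{The Tait graph and its two lattices.}
Fix $\Gamma\in\mathcal A$ with $n$ vertices, and let $v_1,v_2,v_3$ be the neighbours of $v_0$. Add a root $r$ and join each vertex $v$ to $r$ by $a_v-\deg v$ edges, called \textbf{hairs}. The edges of $\Gamma$ are \textbf{tree edges}. The resulting graph $G$ is a Tait graph of $\Ml_\Gamma$. We disregard mirror images. As there are only three rational tangles, all plane embeddings of $G$ give the same link. Orient tree edges away from $v_0$ and hairs towards $r$. Let $E$ be the set of edges and $m=|E|-n$.

The cut lattice $C$ and the flow lattice $F$ are orthogonal complements in $\Z^E$, of ranks $n$ and $m$ and of equal determinant. The orthogonal projections
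\[\partial:\Z^E\to C^*,\qquad \delta:\Z^E\to F^*\]
onto the dual lattices are surjective. Identify a vertex $v\in\Gamma$ with the sum of its outgoing edges minus its incoming edge. These vectors form a basis of $C$, which is thus the positive definite lattice of $\Gamma$. Write $[v]$ for the dual basis and $[r]=0$. An edge from $y$ to $z$ has $\partial$-image $[y]-[z]$, and
\[v=a_v[v]-\sum_{v'\text{ adjacent to }v}[v'].\]
Since $\Gamma$ is connected, $[v]\cdot[w]>0$ for all $v,w\in\Gamma$. A flow is determined by its values on the hairs. So $F^*$ is the group of integer functions on the hairs modulo constants. For a hair $\eta$, $\delta\eta$ is the indicator of $\eta$. For a tree edge $\ep$, $\delta\ep$ is the indicator of the hairs beyond $\ep$.

\begin{lem}\label{l:dual}
Let $C\subseteq U\cong\Z^n$ be a cubiquitous embedding. There is a lattice $U'\cong\Z^m$ with $F\subseteq U'\subseteq F^*$ such that, for $\gamma\in\Z^E$, we have $\partial\gamma\in U$ if and only if $\delta\gamma\in U'$.
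\end{lem}
\begin{proof}
Put $K=\partial^{-1}U$ and $U'=\delta K$. The equivalence holds because $\ker\delta=C\subseteq K$. The lattice $U'$ is integral, and it is unimodular because $U'/F\cong K/(C\oplus F)\cong U/C$.

Let $y\in U'$ be characteristic. Then $y\equiv\delta(1,\dots,1)$ modulo $2F^*$, so $y=\delta\theta$ for some $\theta$ with odd entries. For $\gamma\in K$ we have $\partial\theta\cdot\partial\gamma=\theta\cdot\gamma-y\cdot\delta\gamma\equiv|\partial\gamma|^2\pmod2$. Hence $\partial\theta$ is a characteristic vector of $U$. By cubiquity we can change $\theta$ by an element of $2C$ so that $\partial\theta\in\{\pm1\}^n$. Then $|y|^2=|\theta|^2-n\ge m$. By Elkies' theorem \cite{El}, a positive definite unimodular lattice of rank $m$ with no characteristic vector of square less than $m$ is $\Z^m$.
\end{proof}

The unit vectors of $U$ and $U'$, taken up to sign, are the \textbf{primal} and \textbf{dual coordinates}.

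\medskip
\noindent\textbf{Networks.}
A \textbf{network} is a plane graph with two terminals, built from the trivial network $1$ (a single edge) by series composition $N+N'$ and parallel composition $N\pa N'$. A non-trivial network is a series or a parallel composition of \textbf{factors}, none of which is a composition of the same kind. The dual $N^*$ is obtained by exchanging the two operations. The \textbf{conductance} $\kappa$ is defined as follows: $\kappa(1)=1$, $\kappa$ is additive in parallel, and $1/\kappa$ is additive in series. Put $\lambda(1)=0$ and $\lambda(N)=\max(1,\sum\lambda(N_i))$, where the $N_i$ are the factors. Networks with $\lambda\le1$ are \textbf{rational}. They are Tait graphs of rational tangles, and they have at most one non-trivial factor.

\medskip
\noindent\textbf{Fans.}
A \textbf{fan} consists of a path, an apex $\rho$, edges called \textbf{spokes} from the path to $\rho$ (at least one at each end), and one \textbf{special} rational network. The special network either joins a vertex of the path to $\rho$ or replaces an edge of the path. The edges outside it are \textbf{ordinary}. For instance $G$ is a fan: two legs form the path and the third one is special. Section~\ref{s:light} describes the planar dual $G^*$, whose cut lattice is $F$, as a fan.

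For a vertex $p$ of a fan, $[p]$ denotes the projection to the cut space of a path from $p$ to $\rho$. A \textbf{string} of length $b$ is a sequence of $b+1$ ordinary edges that starts at a vertex $x$, follows the path to an end $x_0$, and finishes with a spoke, its $b$ interior vertices having degree two. We call $x$ its base and $x_0$ its tip. If $b=0$ then $x=x_0$.

We say that $\Gamma$ is a \textbf{candidate} if one of these fans $H\in\{G,G^*\}$ has in its cut space a coordinate $e$ of one of the following types.
\begin{itemize}
\item[(C1)] $e=[p]$.
\item[(C2)] $e=[x_0]-[x]$, for the tip and the base of a string.
\item[(C3)] $e=[u]-[x]$, where one of the following holds.
\begin{itemize}
\item[(a)] $u_1,u,y,x$ are consecutive on the path and joined by ordinary edges, and $u$ has degree two.
\item[(b)] The special network joins $u$ to $x$.
\item[(c)] $u,y,x$ are consecutive, the special network joins $y$ to $x$, $u$ has degree two, and $x$ meets a spoke and a second ordinary edge.
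\end{itemize}
\item[(C3$'$)] $e=[u]-[x_0]$, where $x_0$ is the tip of a string of length $b$ with base $x$, and $u$ has exactly $b$ spokes. Moreover (a), (b) or (c) holds after deleting these spokes and replacing the string by one spoke at $x$.
\item[(C4)] $e=[x_0]+[w]$, where $x_0$ is the tip of a string of length $b$ with base $x$, and $w$ is an interior vertex of the path with exactly $b+1$ spokes. Moreover $x$ has a spoke outside the string. After deleting that spoke and the string, exactly one vertex of the half-open path $[x,w)$ is joined to $\rho$ by spokes or by the special network, and the special network does not join $w$ to $\rho$.
\end{itemize}

\begin{thm}\label{t:cand}
If $\Gamma\in\mathcal A$ has no complementary legs and $C$ is cubiquitous, then $\Gamma$ is a candidate.
\end{thm}

The proof occupies Sections~\ref{s:light} and~\ref{s:end}.

\section{Existence of ribbon surfaces}\label{s:rib}

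\subsection{Signed graphs}
A connected plane graph $D$ with positive and negative edges is the Tait graph of a link $L(D)$. Deleting or contracting an edge smooths a crossing, so it is a band move. The edges of a network are positive, and $-N$ denotes $N$ with negative edges.

Consider the form $\sum_\ep\pm f(\ep)^2$, with the signs of the edges. Let $P(D)$ be its restriction to the differences of integer potentials on the vertices, and $Q(D)$ its restriction to integer flows. A form is \textbf{realizable} if it is pulled back from a standard lattice $\Z^k$ by a homomorphism. We call $D$ \textbf{admissible} if both forms are realizable and $P(D)$ is degenerate.

For a network $N$, let $q_N(t)$ be the sum of the squared potential differences along its edges. Here $t$ is the difference between the terminals, and the interior potentials are further variables which we do not display. The sum of the squared values of a flow carrying current $t$ through $N$ is $q_{N^*}(t)$. Up to a change of interior variables, these forms do not depend on the order of factors or on the sign of $t$.

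\begin{lem}\label{l:move}
Suppose that a vertex $z$ meets exactly a positive edge to $z_1$, a negative edge to $z_2$, and a rational network $N$ to $z_3$. Suppose also that there is a positive edge $z_2z_3$. Replace all this by a positive edge $z_1z_3$ together with, from $z_1$ to $z_2$,
\begin{enumerate}
\item a negative edge, if $N=1$; or
\item the graph $1\pa((1\pa N)+(-1))$, for any $N$.
\end{enumerate}
This move, preceded by a flype if necessary, preserves the link type and admissibility.
\end{lem}
\begin{proof}
The strand through the two crossings at $z$ passes over both or under both. Sweep it across the tangle of $N$. We obtain a positive edge $z_1z_3$, a negative edge $z_2z_3$, and $-N^*$ between $z_1$ and $z_2$. Whatever lies between the two edges $z_2z_3$ is attached only at $z_2$ and $z_3$, so after a flype these edges cancel. Both replacements are rational tangles with the same fraction $-1/\kappa(N)$ as $-N^*$, hence isotopic to it. Flypes do not affect the two forms.

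Name potentials after their vertices and put $t=z-z_3$. Let $\alpha$ and $k$ be the total currents delivered to $z_1$ and $z_3$ by the piece being replaced, and $j$ the current through $N$. The piece contributes
\[(z_1-z_3)^2+2t(z_2-z_1)+q_N(t)\quad\text{to }P,\qquad k^2-2j(\alpha+k)+q_{N^*}(j)\quad\text{to }Q.\]
If $N=1$, these are the contributions of replacement (1) plus the squares $(t+z_2-z_1)^2$ and $(j-\alpha-k)^2$. Replacement (2) contributes the same expression to $P$, and the same expression plus the square of a free variable to $Q$. Summands $\Z$ do not affect admissibility.
\end{proof}

Two rational networks are \textbf{complementary} if their composition, parallel or series according to the context, has conductance $1$. The next lemma is a local form of \cite[Lemma~3.1]{Le1}.

\begin{lem}\label{l:band}
One band move replaces the composition of two complementary networks by a single edge and a split unknot.
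\end{lem}
\begin{proof}
By duality we may take the composition to be $(1+M)\pa(1+M^*)$. Regard it as two complementary legs attached to one terminal, with hairs ending at the other. Join the two leaves by a negative edge. Unless $M=1$, one leaf has one hair and the other has several. Move (1) then gives the same picture with one edge fewer in $M$. When $M=1$, move (1) and a Reidemeister II move leave one edge between the terminals and an isolated vertex.
\end{proof}

Let $\widehat N$ be the network $N$ with its terminals joined by a negative edge. The form $P(\widehat N)$ is degenerate exactly when $\kappa(N)=1$. A link is \textbf{almost trivial} if it is the $2$-component unlink, or if one band move turns it into the $3$-component unlink. A network is \textbf{nested} if it has two factors, one of them rational, and no composition occurring in it has more than two non-trivial factors.

\begin{thm}\label{t:net}
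Suppose that $\widehat N$ is admissible and $\lambda(N)\le4$.
\begin{enumerate}
\item If $\lambda(N)\le3$ or $N$ is nested, then $L(\widehat N)$ is almost trivial.
\item Let $R,R'$ be non-trivial rational factors of some composition in $N$, separated at most by single edges. Then $L(\widehat N)$ is almost trivial, possibly after exchanging $R$ and $R'$.
\end{enumerate}
\end{thm}

We prove this in Section~\ref{s:net}.

\subsection{Bands for the candidates}

\begin{prop}\label{p:rib}
If $\Gamma$ is a candidate, then for $k=1$ or $k=2$ there are $k$ band moves turning $\Ml_\Gamma$ into the unlink with $k+1$ components.
\end{prop}
\begin{proof}
We first construct an admissible graph $D$ whose link is one band move away from $\Ml_\Gamma$.

In all types but (C4), $e=[p]-[p']$ for two vertices on a common face. Let $D$ be $H$ with a negative edge $pp'$. Then $P(D)$ is the form $|\phi|^2-(e\cdot\phi)^2$ on the cut lattice of $H$. It is degenerate, and it is realized by forgetting the coordinate $e$. A flow on $D$ is an integer chain $f$ in $H$ whose projection to the cut space is $je$ for some $j\in\Z$. Its value under $Q(D)$ is $|f|^2-j^2$, the square of its other projection. So $Q(D)$ is realizable by Lemma~\ref{l:dual}.

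In type (C4), the last edge of the string and a spoke at $w$ form a chain of square $2$ projecting to $e$. By Lemma~\ref{l:dual} its other projection is a coordinate $g$. After a flype these two edges are consecutive at $\rho$. Make them end at a new vertex $z$, and join $z$ to $\rho$ by a negative edge. For the resulting graph $D$, the form $P(D)$ is $|\phi|^2-(e\cdot\phi)^2$ plus the square $(z-x_0-w)^2$, and $Q(D)$ is $|f|^2-(g\cdot f)^2$. So $D$ is admissible.

Next we bring $D$ to the form $\widehat N$. In types (C1), (C2) and (C3b) it already has this form, with $\lambda(N)\le3$. Type (C3$'$) is reduced to (C3) by applying move (1) at the $b$ interior vertices of the string, starting at the tip.

In type (C3a), move (1) at $u$ deletes the edge $yx$, joins $y$ to $u_1$, and leaves a negative edge $u_1x$. If $y$ now has degree one, remove it by a Reidemeister I move. We obtain $\widehat N$, where $N$ is a network from $u_1$ to $\rho$ in series with one from $\rho$ to $x$. The two ends of the path, the special network and the vertex $y$ each contribute at most one to $\lambda(N)$.

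In type (C3c), apply move (2) at $u$. Its network $N_0$ is the part of the fan beyond $u$. We obtain
\[N=(1\pa N_0)+\bigl(1\pa B\pa(S+M)\bigr).\]
Here $B$ is the special network, $S$ consists of spokes at $y$, and $M$ is what remains of the fan beyond $x$. This network is nested and $\lambda(N)\le4$.

In type (C4), apply move (1) at $z$ and then at the $b$ interior vertices of the string. The first $b$ moves use the remaining spokes at $w$, and the last one uses a spoke at $x$. They leave a positive edge $xw$ and a negative edge $w\rho$. Thus $N=T\pa(\Theta+S)$. Here $T$ is the part of the fan beyond $w$, $\Theta$ is the cycle through $x$ and $w$, and $S$ joins one vertex of this cycle to $\rho$. Again $\lambda(N)\le4$, and $N$ is nested unless $T$ contains the special network.

So Theorem~\ref{t:net}(1) applies, except possibly in types (C3a) and (C4) with $\lambda(N)=4$. In those remaining cases the special network and the part of the fan beyond it were untouched by the moves. They provide factors $R,R'$ which come from two legs of $\Gamma$. Exchanging them only changes the plane embedding of $G$, so Theorem~\ref{t:net}(2) finishes the proof.
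\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If (2) holds, the double cover of $D^4$ branched over the pushed-in surface is a rational homology ball; see \cite[proof of Theorem~1.1]{Le1}. If $\Gamma$ has complementary legs, the equivalence of (1) and (2) is proved in \cite[Section~3]{Le3}.

Suppose that there are no complementary legs. By \cite[Theorem~1]{GO}, condition (1) implies that $C$ is cubiquitous. If $C$ is cubiquitous, Theorem~\ref{t:cand} and Proposition~\ref{p:rib} give a ribbon surface with $k+1$ discs and $k\le2$ bands.
\end{proof}

\section{Networks of conductance one}\label{s:net}

In this section we prove Theorem~\ref{t:net}. The basic tool is the following inequality.

\begin{lem}\label{l:flux}
Let $\Lambda$ be the cut lattice of a connected graph, and let $\xi\in\Lambda^*$ be the projection of an oriented edge. Every $\beta\in\Lambda^*$ satisfies $\beta\cdot\xi\le|\beta|^2$, with equality only for $\beta=0$ and $\beta=\xi$.
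\end{lem}
\begin{proof}
The vector $\beta$ is the current of a real potential $\phi$, with integer divergence at each vertex. For generic $t$ between the extremes of $\phi$, the current leaving $\{\phi>t\}$ is a positive integer. Its integral over $t$ is $|\beta|^2$. Hence $|\beta|^2\ge\max\phi-\min\phi\ge\beta\cdot\xi$.

If equality holds and $\beta\ne0$, then the edge starts at a maximum of $\phi$ and carries positive current. So $\beta$ has divergence at least $1$ there. Equality for $\beta$ implies equality for $\xi-\beta$. As $\xi$ has divergence $1$ at that vertex, $\beta$ and $\xi-\beta$ cannot both be non-zero.
\end{proof}

A \textbf{block} of a form is a sublattice identified with such a $\Lambda$, together with a vector $\xi$ as above with $0<|\xi|^2<1$. For example, the interior variables of a summand $q_{1+M}(x)$ span a block, the cut lattice of $1\pa M$. Place the single edge at the terminal $x$. A vector with $x=1$ and vanishing interior variables then projects to the class $\xi$ of that edge, and
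\[|\xi|^2=1-\kappa(1+M).\]
Projecting away from this block replaces the summand by $\kappa(1+M)x^2$. In a realization, the projection of a unit vector to a block lies in $\Lambda^*$.

\begin{lem}\label{l:star}
Suppose that $y\in\Z^k$ equals $\sum\xi_i$, for mutually orthogonal blocks in $\Z^k$. Then the indices split into $|y|^2$ groups, in each of which $\sum|\xi_i|^2=1$. In particular each group has at least two members.
\end{lem}
\begin{proof}
Let $a$ be a unit vector with $a\cdot y\ge1$, and let $\beta_i$ be its projections. Then $1\le\sum\beta_i\cdot\xi_i\le\sum|\beta_i|^2\le1$. By Lemma~\ref{l:flux}, $a$ is the sum of some of the $\xi_i$, and $a\cdot y=1$. There are $|y|^2$ such vectors $a$. They are orthogonal and their sum is $y$.
\end{proof}

\begin{lem}\label{l:two}
Let each of $M_1,M_2$ be a parallel composition of at least two rational factors, with $\kappa(M_1)\kappa(M_2)=1$. If $q_{M_1}(x_1)+q_{M_2}(x_2)\pm2x_1x_2$ is realizable, then $\kappa(M_1)=\kappa(M_2)=1$.
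\end{lem}
\begin{proof}
We may take the sign to be positive. Let $y_i$ be the basis vector of the variable $x_i$. As $y_1\cdot y_2=1$, some unit vector $a$ has $c_i:=a\cdot y_i\ge1$ for $i=1,2$.

Each non-trivial factor gives a block. Let $y_i'$ be the projection of $y_i$ away from all blocks. Then $|y_i'|^2=\kappa(M_i)$ and $y_2'=\kappa(M_2)y_1'$. Put $X_i=a\cdot y_i'$. The projection of $a$ to the line of $y_1'$ has square $X_1X_2$. Lemma~\ref{l:flux} therefore gives
\[1\ge X_1X_2+|c_1-X_1|+|c_2-X_2|.\]
The $X_i$ have the same sign, so they are positive, say $X_1\ge X_2$. The right side is at least $1+(1-X_1)(1-X_2)$, so $X_1\ge1$. It is also at least $1+(X_1-1)X_2$. Hence $X_1=c_2=1$ and $X_2=\kappa(M_2)$, and equality holds in Lemma~\ref{l:flux}.

Let $\kappa_j$ be the conductances of the factors of $M_2$. We obtain $1-\sum_j\kappa_j=\sum_{j\in J}(1-\kappa_j)$ for some set $J$. In other words $1=|J|+\sum_{j\notin J}\kappa_j$. Since there are at least two factors, $J$ is empty.
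\end{proof}

\begin{lem}\label{l:three}
If $N$ has $k\ge3$ parallel factors, $\kappa(N)=1$ and $\lambda(N)\le4$, then $P(\widehat N)$ is not realizable.
\end{lem}
\begin{proof}
All factors $N_i$ are non-trivial, and $P(\widehat N)=\sum q_{N_i}(x)-x^2$. Assume that it is realized. If every $N_i$ has the form $1+M_i$, the basis vector of $x$ has square $k-1$ and equals $\sum\xi_i$. Lemma~\ref{l:star} gives $k\ge2(k-1)$, which is false.

Otherwise $\lambda(N)\le4$ forces $N=N_1\pa N_2\pa(B_3+B_4)$, with four non-trivial rational pieces. Write $x=t_3+t_4$, where $t_j$ is the potential difference across $B_j$. The corresponding basis vectors satisfy $y_3\cdot y_4=1$. So some unit vector $a$ pairs positively with both.

There is a block in each of $N_1,N_2$, and at most one in each $B_j$. The projections $y_3',y_4'$ away from the blocks are proportional, because the form is degenerate. Their product is $\kappa(N_1)+\kappa(N_2)-1<0$. Hence we may assume $a\cdot y_4'\le0$. As in Lemma~\ref{l:star}, $a$ is then a sum of some of $\xi_1,\xi_2,\xi_4$. Now $a\cdot y_3\ge1$ forces $a=\xi_1+\xi_2$. This vector has square $2-\kappa(N_1)-\kappa(N_2)>1$, a contradiction.
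\end{proof}

\begin{lem}\label{l:comp}
Let $N=A+(1\pa M)$, where $A$ is a parallel composition of non-trivial factors. Suppose that $\kappa(N)=1$, $\lambda(N)\le4$ and $Q(\widehat N)$ is realizable. Then $M$ is rational, and one of the following holds, with all pieces rational.
\begin{enumerate}
\item $A=N_1\pa N_2\pa N_3$, and two of the $N_i$ are complementary.
\item $A=N_1\pa(B_3+B_4)$, and $B_3,B_4$ are complementary.
\end{enumerate}
\end{lem}
\begin{proof}
Let $j_i$ be the current through the factor $N_i$ of $A$, and $j$ the current through $M$. Then $\kappa(M^*)=\kappa(A)-1$ and
\[Q(\widehat N)=\sum_i\bigl(q_{N_i^*}(j_i)-2jj_i\bigr)+q_{M^*}(j)+j^2.\]
If $N_i=1+M_i$, the $i$-th term equals $q_{1+M_i^*}(j)-j^2$. If $A$ has just two factors, both of this form, then $Q(\widehat N)$ is the form $P$ associated with $(1+M_1^*)\pa(1+M_2^*)\pa M^*$. This contradicts Lemma~\ref{l:three}.

Since $\lambda(A)\le3$, it follows that $A$ has one of the two stated shapes and that $M$ is rational. In the first shape, the basis vector of $j$ has square at least $2$ and is a sum of at most four vectors $\xi$. Three of them have squares $\kappa(N_i)$. Lemma~\ref{l:star} gives (1). In the second shape, Lemma~\ref{l:two} applied to $(1+M_1^*)\pa M^*$ and $B_3^*\pa B_4^*$ gives (2).
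\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:net}]
We use induction on the number of edges. If $\lambda(N)\le2$, then $L(\widehat N)$ is a rational link of determinant zero, that is, the $2$-component unlink. Hence it suffices to find adjacent complementary factors whose replacement by an edge, as in Lemma~\ref{l:band}, leaves $\lambda\le2$.

Both conclusions of Lemma~\ref{l:comp} provide such factors. In conclusion (1) they may be separated by the third factor. In that case $N$ is not nested, $\lambda(N)=4$, and exchanging $R$ and $R'$ makes them adjacent.

Duality exchanges $P$ and $Q$. So by Lemma~\ref{l:three} we may assume that $N=A+B$ has exactly two factors. If neither had a single edge as a factor, each would consist of two non-trivial rational factors. Each would then have conductance less than $2$, which is impossible. If just one of them has such an edge, Lemma~\ref{l:comp} applies. We are left with
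\[N=(1\pa M_1)+(1\pa M_2),\qquad \kappa(M_1)\kappa(M_2)=1,\qquad\kappa(M_1)\le1.\]
Up to a summand $\Z$, the two forms are
\[P=q_{M_1}(x_1)+q_{M_2}(x_2)+2x_1x_2,\qquad Q=q_{M_1^*}(j_1)+q_{M_2^*}(j_2)-2j_1j_2.\]

If $M_1=1$, these are the forms of $\widehat{M_2}$ up to summands $\Z$. The link is $L(\widehat{M_2})$, because the rest of the diagram is a rational tangle of fraction $-1$. So induction applies. The case $M_2=1$ is the same.

If $M_1=1+M'$, move (1) replaces $N$ by the smaller network $(1\pa M')+M_2$. By Lemma~\ref{l:three} it again has two factors. It inherits the hypotheses of (1) or (2), and induction applies. We may therefore assume that all factors of $M_1$ are non-trivial.

Suppose that $M_2=1\pa M'$. Then $P=q_{M_1}(x_1)-x_1^2+(x_1+x_2)^2+q_{M'}(x_2)$ is the form $P$ associated with $M_1\pa(1+M')$. By Lemma~\ref{l:three}, $M_1$ is a series composition. Lemma~\ref{l:comp}, applied to the dual network, shows that $M_2$ is rational and finds the required complementary factors in $M_1$.

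In the remaining case each $M_i$ consists of two non-trivial rational factors. If the two compositions are of the same kind, Lemma~\ref{l:two} applied to $P$ or to $Q$ shows that both pairs are complementary.

Otherwise, after renaming, $M_1=R_1\pa R_2$ and $M_2=B_3+B_4$. In $P$ the basis vector of $x_1$ has square $2$. It is the sum of four vectors $\xi$, of squares $1-\kappa(R_i)$ and $1/\kappa(B_j)$; the last two blocks are the cut lattices of the $B_j$. By Lemma~\ref{l:star}, either both pairs are complementary, or $\{B_3^*,B_4^*\}=\{R_1,R_2\}$ as rational tangles.

In the latter case, the sweep used in Lemma~\ref{l:move} turns $\widehat N$ into $M_1\pa(-M_2^*)$. This is a Montesinos link with tangles $R_1,R_2,-R_1,-R_2$. Here $N$ is not nested, and $R,R'$ are the factors of $M_1$ or of $M_2$. Possibly after exchanging them, $R_1$ is next to $-R_1$. Insert a cancelling pair of edges. Then $R_1$ and $1\pa(-R_1)$ represent complementary tangles. Lemma~\ref{l:band} leaves a split unknot and the link of $R_2\pa(-R_2)$, which is the $2$-component unlink.
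\end{proof}

\section{Light coordinates}\label{s:light}

Until the end of the paper we assume, for a contradiction, that $C$ is cubiquitous, that $\Gamma$ has no complementary legs, and that $\Gamma$ is not a candidate. The letters $\sigma,\tau$ denote signs.

\subsection{Gaps and sizes}
Let $h=a_{v_0}-3$ be the number of hairs at $v_0$. If $h\ge1$, choose one of them and call it the \textbf{hub} $\eta_0$. Arrange all the other hairs in three lists, one for each leg, ordered from $v_0$ outwards. The remaining hairs at $v_0$ open the first list.

The place just before a hair $\eta$ in its list is a \textbf{gap} $s$. It contains the tree edges between the vertex of the previous hair ($v_0$ if there is none) and the vertex of $\eta$. A gap may be empty. The first gaps $t_1,t_2,t_3$ of the lists are \textbf{central}. Let $\gp s\in F^*$ be the indicator of the hairs after $s$ in its list, and let $s^-,s^+$ be the previous and the next gap. With the convention $\gp{s^+}=0$ for a last gap,
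\[\delta\ep=\gp s\ \text{ for }\ep\in s,\qquad \delta\eta=\gp s-\gp{s^+},\qquad \delta\eta_0=-\gp{t_1}-\gp{t_2}-\gp{t_3}.\]
If $h\ge1$ the $\gp s$ form a basis of $F^*$. If $h=0$ they satisfy the single relation $\sum\gp{t_i}=0$.

Unless $h=0$ and $s$ is central, a gap $s$ with $b$ edges lies between two hairs (we regard the hub as preceding each list). Together they form a cycle
\[Z_s=(b+2)\gp s-\gp{s^-}-\gp{s^+},\qquad |Z_s|^2=b+2,\]
where $\gp{t_i^-}$ stands for $-\gp{t_j}-\gp{t_k}$. We have $Z_s\cdot\gp{s'}=1$ for $s'=s$, and $0$ otherwise.

Draw two legs along a line, with everything else below it. This exhibits $G^*$ as a fan. Its apex is the upper face, and its path consists of the gaps of the two lists, joined by hairs. Its spokes are the tree edges of the two legs and the two last hairs. The special network joins the two central gaps. We have $[s]=\gp s$ on one list and $[s]=-\gp s$ on the other. The $d$ hairs at a leaf form a string of length $d-1$.

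Define the \textbf{size} $\omega$ by $\omega(\sum c_v[v])=\sum c_v^2$ on $C^*$, and on $F^*$ by
\[\omega\Bigl(\sum c_s\gp s\Bigr)=\begin{cases}\sum c_s^2&\text{if }h\ge1,\\ \sum c_s^2-c_{t_1}c_{t_2}-c_{t_1}c_{t_3}-c_{t_2}c_{t_3}&\text{if }h=0.\end{cases}\]
For an edge $\ep$, the sum $\omega(\partial\ep)+\omega(\delta\ep)$ is $2$ for the three last hairs, $4$ for the hub, and $3$ otherwise. The edges and the coordinates are two orthonormal bases of $\mathbb R^E$. Computing the trace of $\omega$ in both gives
\begin{equation}\label{e:count}
\sum_{\text{coordinates }c}(\omega(c)-3)=\begin{cases}-2&\text{if }h\ge1,\\-3&\text{if }h=0.\end{cases}
\end{equation}
A coordinate of size $1$ would be of type (C1). A coordinate of size $2$ is called \textbf{light}. It has the form $[x]+\sigma[w]$ or $\gp s+\sigma\gp{s'}$, where $s,s'$ are not both central if $h=0$. We shall contradict \eqref{e:count} by charging almost every light coordinate to a coordinate of size at least $4$.

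A \textbf{pair} is a chain $\gamma=\ep\pm\ep'$ of two edges such that $\partial\gamma$ or $\delta\gamma$ is a coordinate. By Lemma~\ref{l:dual}, both are. We shall often use the following observation: if $X$ in $U$ or $U'$ has product $1$ with $k$ orthogonal unit vectors, subtracting them leaves a vector of square $|X|^2-k$.

\begin{lem}\label{l:facts}
\begin{enumerate}
\item No projection of a single edge is a coordinate.
\item If two pairs have exactly one edge in common, their other edges are hairs at the same vertex or lie in the same gap. Here a last hair counts as lying in the last gap.
\item For $i\ne j$, the vector $[v_0]-[v_i]-[v_j]$ is not a coordinate.
\item A leaf with one hair occurs in at most one light coordinate. So does an empty last gap.
\end{enumerate}
\end{lem}
\begin{proof}
(1) As $G$ has no loops or bridges, both projections have square less than $1$.

(2) The two pairs have product $\pm1$. So their primal or their dual coordinates agree. The other two edges then have the same image under $\partial$ or under $\delta$, up to sign.

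(3) Put $s=\beta_i/\alpha_i+\beta_j/\alpha_j$ and $\kappa=a_{v_0}-\sum_l\beta_l/\alpha_l>1-s$. Projecting to the legs and to their orthogonal complement, we find that the square of the vector is $s+(1-s)^2/\kappa$. This equals $1$ only if $s=1$.

(4) The leaf $x$, or the cycle $Z_\ell$ of the gap $\ell$, has square $2$. So exactly two coordinates involve it. If one of them is light, the other is $[x]-[x']-\sigma[w]$, with $x'$ the neighbour of $x$, or $\gp\ell-\gp{\ell^-}-\sigma\gp{s}$. Its size can be $2$ only if $h=0$, $\sigma=+$, and $\ell^-,s$ are distinct central gaps. That is type (C3c).
\end{proof}

For a leg $L$, list its hairs and tree edges $\ep_1,\ep_2,\dots$ from the last hair inwards, ending with the edge at $v_0$. Use primes for a second leg $L'$.

\begin{lem}\label{l:twin}
Suppose that $\ep_1+\sigma\ep_1'$ is a pair. After possibly exchanging the legs, $L$ has $k$ edges and $L'$ has more. Each $\gamma_i=\ep_i+\sigma\ep_i'$ with $i\le k$ is a pair, and for $i\ge2$ it consists of a hair and a tree edge. These pairs have distinct primal coordinates and distinct dual coordinates. Moreover, the edge $\zeta=\ep'_{k+1}$ satisfies one of the following.
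\begin{enumerate}
\item $\zeta$ is a tree edge, and $[v_0]+\sigma\partial\zeta$ is a coordinate.
\item $\zeta$ is a hair, $\ep_k+\sigma\zeta$ is a pair, and $h=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\gamma_1,\dots,\gamma_j$ are as claimed and that both legs have a further edge, attached at the vertices $y$ and $y'$. The $\partial\gamma_i$ are visibly distinct. The $\gamma_i$ are orthogonal, so the $\delta\gamma_i$ are distinct too. Let $\psi,\psi'$ be the indicators of the hairs used so far in $L,L'$.

Let $J$ be the set of $i\le j$ such that $\ep_i$ leaves $y$, and define $J'$ likewise in $L'$. Since hairs correspond to tree edges, the $\ep_i'$ with $i\in J$ form a path from $y'$ to $r$. Similarly the $\ep_i$ with $i\in J'$ form a path from $y$ to $r$.

If $\ep_{j+1}$ is a tree edge, then $|y|^2=|J|+1$ and
\[y=\sum_{J}\partial\gamma_i-a,\qquad a=\partial\ep_{j+1}+\sigma[y'].\]
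So $a$ is a coordinate. If $\ep_{j+1}$ is a hair, the cycle $Z=\sum_{J'}\ep_i-\ep_{j+1}$ satisfies
\[Z=\sum_{J'}\delta\gamma_i-g,\qquad g=\delta\ep_{j+1}+\sigma\psi'.\]
So $g$ is a coordinate. In the same way $L'$ gives a coordinate $a'=[y]+\sigma\partial\ep'_{j+1}$ or $g'=\psi+\sigma\delta\ep'_{j+1}$. If the two new edges are of different kinds, $\gamma_{j+1}$ is therefore a pair.

Suppose that both are tree edges. Then $y\cdot a'=1$, so $a'$ is one of the terms in the expression for $y$. It is non-zero at the initial vertex of $\ep'_{j+1}$, so $a'=-a$. Hence both edges start at $v_0$ and $\sigma=-$, contradicting Lemma~\ref{l:facts}(3).

Suppose that both are hairs. Then $Z\cdot g'=1$, so $g'$ is one of the terms in the expression for $Z$. Normalize functions to vanish on the third leg. All those terms vanish on $\ep'_{j+1}$ and $g'$ does not, a contradiction.

The process thus continues until one leg is exhausted. They cannot end together, since both lists end with tree edges. For $j=k$ we have $y=v_0$, and $a'$ and $g'$ give the coordinates in (1) and (2). If $\zeta$ is a hair and $h\ge1$, taking $\ep_{k+1}=\eta_0$ gives the previous contradiction.
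\end{proof}

We call the light coordinates $\partial\gamma_1$ and $\delta\gamma_1$ \textbf{twins}. One of the two leaves has one hair and the other has several. By Lemma~\ref{l:facts}(4) there is at most one couple of twins.

The coordinates that receive charges will have the following forms, up to sign. The symbols are explained in the cases below, and $\psi_w$ is the indicator of the hairs at $w$.
\begin{align*}
&\text{(P1)}\ \ \partial\ep+\sigma\partial\ep'&&\text{(D1)}\ \ \delta\eta+\sigma\delta\eta'\\
&\text{(P2)}\ \ [u]-[u_1]-[u_2]-\sigma[x]&&\text{(D2)}\ \ \gp s-\gp{s^-}-\gp{s^+}-\sigma\gp{s'}\\
&\text{(P3)}\ \ [x]-[x']-\sigma([y]-[z])&&\text{(D3)}\ \ \delta\eta+\sigma\psi_w\\
&\text{(P4)}\ \ [v_0]-[p_1]-[p_2]-[p_3]&&\text{(D4)}\ \ \delta\eta_0+\sigma\delta\ep
\end{align*}
In (D1) neither hair is the hub or a last hair. In (P4) there is one vertex $p_i$ on each leg.

\subsection{Primal light coordinates}
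Let $e=[x]+\sigma[w]$ be a light primal coordinate. We apply the first of the following cases that fits, renaming the vertices as needed.

\smallskip
\emph{Case 1: $e=[u]+\sigma[x]$, where $u\ne v_0$ has no hair.}
Let $u_1,u_2$ be the neighbours of $u$. As $|u|^2=2$, the vector $u-e$ is a coordinate of form (P2). We charge $e$ to it. If $x$ is a neighbour of $u$, then $\sigma=+$ by Lemma~\ref{l:facts}(1), and the size is $6$. Otherwise the size is $4$.

\smallskip
\emph{Case 2: $h=0$ and $e$ involves $v_0$.} We leave $e$ uncharged.

\smallskip
From now on both vertices have hairs. So $\eta+\sigma\eta'$ is a pair for all hairs $\eta$ at $x$ and $\eta'$ at $w$. Let $S\in C$ be the sum of the vertices on the path from $x$ to $w$.

\smallskip
\emph{Case 3: $w=v_0$.}
Let $\eta$ be the outermost hair at $x$. We charge $e$ to $\delta\eta_0+\sigma\delta\eta$, of form (D4), if its size is at least $4$. If it is not, then $\sigma=+$ and $\eta$ is first in its list, so it is the only hair at $x$. The vertex $x$ is not a leaf, for then this coordinate would be of type (C3b).

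If $h\ge2$, another hair at $v_0$ gives a coordinate (D1) of size $4$, and we charge that. If $h=1$, then $|S|^2=5$ and $S\cdot e=2$. We charge the coordinate
\[S-2e=[v_0]-[x']-[v_j]-[v_k]\]
of form (P4), where $x'$ is the outer neighbour of $x$.

\smallskip
\emph{Case 4: neither vertex is a leaf with one hair.}
Both vertices have hairs that are not last. If two of these give a coordinate (D1) of size at least $4$, we charge it. Otherwise $\sigma=+$ and $a_x=a_w=3$. Moreover either the two hairs are consecutive in a list, or $h=0$ and both are first in their lists.

In the first situation $|S|^2=4$ and $S\cdot e=2$, so $S=2e$. This is impossible, since $S$ has product $-1$ with the vertex preceding the path.

In the second situation $|S|^2=5$, and $S-2e=[v_0]-[x']-[w']-[v_k]$ is a coordinate. Here $x',w'$ are the outer neighbours, and the term is absent for a leaf. If both vertices are leaves, this contradicts Lemma~\ref{l:facts}(1). If exactly one is, $e$ has type (C4) with $b=0$. So the coordinate has form (P4), and we charge it.

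\smallskip
\emph{Case 5: both vertices are leaves.} Then $e$ is a twin, and we leave it uncharged.

\smallskip
\emph{Case 6: $e=[x_0]+\sigma[w]$, where $x_0$ is a leaf with one hair and $w$ has two neighbours $w_1,w_2$ and $d\ge1$ hairs.}
Let $\ell$ be the last gap of the leg of $x_0$. Say it has $b$ edges and starts at the vertex $x$. With the last hair it forms a string of $G$ with base $x$. We have $w\ne x$: otherwise $\sigma=-$ is type (C2), while $\sigma=+$ makes $\gp{\ell^-}$ a coordinate.

Each edge of the string forms a pair with each hair at $w$. These pairs give $b+1$ distinct primal coordinates $e_i$ and $d$ distinct dual coordinates $g_j$. The vector
\[w-\sigma\sum e_i=(d+1-b)[w]-[w_1]-[w_2]-\sigma[x]\]
is non-zero and has square $d+1-b$. So $d\ge b$. If $d=b$, it is a coordinate (P2) with $u=w$. Its size is $4$ or $6$ by Lemma~\ref{l:facts}(1), and we charge it.

Suppose that $d\ge b+1$. If $h=0$ and $\ell$ is central, we leave $e$ uncharged. Otherwise let $\eta$ be the hair preceding $\ell$. The vector
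\[Z_\ell-\sum g_j=(b+1-d)\gp\ell-\delta\eta-\sigma\psi_w\]
is non-zero and has square $b+2-d$. Hence $d=b+1\ge2$, and it is a coordinate (D3). We charge it.

Its size could be less than $4$ only for $\sigma=+$, in two situations. In the first, the hairs at $w$ immediately precede $\eta$. The last hair then forms a pair with the tree edge entering $w$, contradicting Lemma~\ref{l:facts}(2). In the second, the hairs at $w$ open another list, and either $\eta$ is the hub, or $h=0$ and $\eta$ is first. Then $e$ has type (C4).

\subsection{Dual light coordinates}
Let $g=\gp s+\sigma\gp{s'}$ be a light dual coordinate.

\smallskip
\emph{Case 7: $s$ is empty and not last.}
Then $Z_s-g$ is a coordinate (D2), and we charge it. We check its size after Case 10.

\smallskip
\emph{Case 8: both gaps are non-empty.}
Any edges $\ep\in s$ and $\ep'\in s'$ give a coordinate (P1). We charge one of size at least $4$, if there is one. Otherwise each gap is a single edge, the two edges are adjacent, and the primal coordinate is $[x]-[w]$, where $x,w$ are their other ends.

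Suppose that $x$ and $w$ both have hairs. The resulting $4$-cycle has product $\pm2$ with $g$, so it equals $\pm2g$. Hence it has even product with every cycle. A third edge at $x$ or at $w$ would give a cycle sharing just one edge with it. So $x$ and $w$ are leaves with one hair, and they form complementary legs, a contradiction.

Therefore $h=0$ and the primal coordinate is $[v_0]-[w]$, with a hair at $w$. That coordinate falls under Case 2. We leave $g$ uncharged.

\smallskip
\emph{Case 9: both gaps are last.}
Then $g$ is a twin. If $h=0$ we leave it uncharged. If $h\ge1$, Lemma~\ref{l:twin} gives a pair $\eta_0+\sigma\zeta$, where $\zeta$ is a tree edge in a gap that is not last. Its dual coordinate has form (D4). It has size at least $4$, as otherwise it is of type (C3b). We charge it.

\smallskip
\emph{Case 10: $g=\gp\ell+\sigma\gp s$, where $\ell$ is last and empty, and $s$ is neither.}
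The leaf $x$ at $\ell$ has $d\ge2$ hairs. Let $x'$ be its neighbour and $s'$ the gap before its first hair. Let $s$ consist of $b$ edges running from $y$ to $z$. We have $z\ne x$: otherwise $\sigma=-$ is type (C2), while $\sigma=+$ makes $[x']$ a coordinate.

The hairs at $x$ form pairs with the edges of $s$. These give $b$ primal coordinates $e_i$ and $d$ dual coordinates $g_j$. The vector
\[x-\sum e_i=(d+1-b)[x]-[x']-\sigma([y]-[z])\]
has square $d+1-b$. For $b=d+1$ its coefficients would add up to $-1$, so $b\le d$.

If $b=d$, this vector is a coordinate (P3) in which $y$ and $z$ are not adjacent. We charge it. Its size is $4$ or $6$ unless it equals $[x]-[p]$ with $p\in\{y,z\}$. If such a $p$ had a hair, Lemma~\ref{l:facts}(2) would fail. If it had none, then $h=0$, $p=y=v_0$ and $\sigma=+$. Subtracting the coordinates $[v_0]-[x]$ and $[v_0]-[v_i]+[x]$ from $v_0$ would then contradict Lemma~\ref{l:facts}(3).

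Suppose that $d\ge b+1$. If $h=0$ and $s$ is central, we leave $g$ uncharged. Otherwise
\[Z_s-\sigma\sum g_j=(b+2-d)\gp s-\gp{s^-}-\gp{s^+}-\sigma\gp{s'}\]
is non-zero and has square $b+2-d$. Hence $d=b+1$, and it is a coordinate (D2). We charge it.

\smallskip
Finally, the coordinates (D2) of Cases 7 and 10 have size at least $4$. There are three ways in which this could fail.
\begin{itemize}
\item $s'=s^\pm$ and $\sigma=-$. Then the coordinate is the projection of a hair.
\item $h\ge1$, $\sigma=+$, and $s,s'$ are central. Then $g$ has type (C3) or (C3$'$), with condition (b).
\item $h=0$, $\sigma=+$, and $s^-,s'$ are distinct central gaps. Then the same holds with condition (c).
\end{itemize}

\section{Proof of Theorem~\ref{t:cand}}\label{s:end}

We first check that no coordinate has been charged too often.

\begin{lem}\label{l:inj}
A coordinate $c$ of size at least $4$ receives at most $\omega(c)-3$ charges.
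\end{lem}
\begin{proof}
A charge is determined by its form and by the vertices, edges or gaps displayed in it. For (P2) this holds because only one of the coordinates involving $u$ is light. For (D3) it follows from Lemma~\ref{l:facts}(2) and (4). In the other forms it is immediate. So we must count the ways of writing $c$.

Draw a \emph{link} between two coefficients of opposite signs if they sit at adjacent vertices of $\Gamma$, or at consecutive gaps of a list. Since $\Gamma$ is not a candidate, the following do not occur.
\begin{itemize}
\item In (P2), $\sigma=-$ and $x$ is at distance two from $u$. In (D2), $\sigma=-$ and $s'$ is two steps from a non-central $s$ in the same list. These are types (C3) or (C3$'$) with condition (a).
\item In (D3), $\sigma=+$ and exactly one hair lies between the hairs at $w$ and $\eta$, all in one list. This is type (C4) in $G$.
\item In (P3) of size $4$, $x'\ne v_0$ and $x'$ is linked to $y$ or to $z$. Then either $\sigma=+$ and $z$ precedes $x'$, or $\sigma=-$ and $y=v_0$ precedes $x'$, with $s$ on another leg. In both cases exactly two tree edges lie between $x$ and $s$. This is type (C4) in $G^*$.
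\end{itemize}

\emph{Primal coordinates.} A charged one has size $4$ or $6$. One of size $6$ can be written in at most one way in each of the forms (P1), (P2), (P3). For size $4$ the links are as follows.
\begin{itemize}
\item (P1) has two disjoint links, and they are unique since $\Gamma$ is a tree.
\item (P2) has exactly two links, meeting at $u\ne v_0$.
\item (P3) has either one link, the other two coefficients having opposite signs, or two links meeting at $v_0$, the support missing a leg.
\item (P4) has either one link, the other two coefficients having equal signs, or two links meeting at $v_0$, the support meeting every leg.
\end{itemize}
These patterns are distinct, and each determines the displayed data.

\emph{Dual coordinates involving the hub.} These are (D4), (D3) with $\eta=\eta_0$, and (D2) with $s$ central. They are the only charged coordinates with three non-zero central coefficients. Choose the sign so that these coefficients are negative, and write $c=\delta\eta_0+c'$.

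In (D4) and (D3), $\pm c'$ is a single $\gp s$ or a difference of two gaps of one list. It determines the charge, because in (D3) the vertex $w$ has at least two hairs. In (D2), $c'=\gp{t_i^+}+\sigma\gp{s'}$ and $\omega(c)\ge5$. Two charges (D2) occur only for $c'=\gp{t_i^+}+\gp{t_j^+}$, which is not of the previous kind. So $c$ has at most two charges, and only one if its size is $4$.

\emph{Other dual coordinates.} For size $4$, (D1) has two disjoint links, (D2) has exactly two links meeting at $s$, and (D3) has exactly one link. When $h=0$ these expressions have at most one central term, so their coefficients are determined by $c$. For size $6$ each of the three forms occurs at most once.

Size $5$ occurs only for $h=0$, with central part $\gp{t_i}-\gp{t_j}$. In (D2) the two remaining gaps lie in one list. In (D1) they are $t_i^+$ and $t_j^+$. In (D3) they lie in different lists, and exactly one of them is next to a central gap. So there is only one charge.
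\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cand}]
Let $\nu$ be the number of uncharged light coordinates. By Lemma~\ref{l:inj} the sum in \eqref{e:count} is at least $-\nu$. If $h\ge1$, only the primal twin can be uncharged. So $\nu\le1$, a contradiction.

Assume now that $h=0$, so that $\nu\ge3$. Since $|v_0|^2=3$, exactly three coordinates involve $v_0$. With suitable signs their sum is
\begin{equation}\label{e:centre}
v_0=3[v_0]-[v_1]-[v_2]-[v_3].
\end{equation}
The coefficients on the right add up to zero. Hence these three coordinates cannot all have odd size.

To each uncharged light coordinate we attach one of the three.
\begin{itemize}
\item In Case 2 we attach the coordinate itself.
\item In Case 8 we attach $[v_0]-[w]$.
\item In Cases 6 and 10, the first edge of a central gap forms pairs with the hairs at a vertex $p$. We attach their primal coordinate $[v_0]-[v_i]+\tau[p]$.
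\item To both twins we attach the coordinate $\partial\gamma_k$ of Lemma~\ref{l:twin}, which has the same form.
\end{itemize}

Each light coordinate in the last two items belongs to a leaf, and by Lemma~\ref{l:facts}(4) different ones belong to different leaves. Apart from the twins, they have different attached coordinates. Indeed, by Lemma~\ref{l:facts}(3) the attached coordinate determines $i$ and $p$. In Case 6, $p$ is not a leaf and the relevant leaf lies on leg $i$. In Case 10, $p$ is the relevant leaf. In both cases the attached coordinate is non-zero on the leg of that leaf, whereas $\partial\gamma_k$ vanishes on the leg not used by the twins. Altogether, no coordinate is attached more than twice.

\smallskip
\emph{First suppose that Case 2 occurs}, say for $e=[v_0]+\sigma[w]$. Since $\nu\ge3$ there is a second attached coordinate $a$. Let $c$ be the third coordinate in \eqref{e:centre}.

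If $a=[v_0]+\tau[p]$, then $c=[v_0]-\sum[v_i]-\sigma[w]-\tau[p]$. No term $[v_i]$ cancels, by Lemma~\ref{l:facts}(1). The last two terms do not cancel either, since $(e+a)\cdot(e-a)=0$ would give $[v_0]\cdot[w]=0$. So $c$ has size at least $6$ and at least four non-zero coefficients.

If $a=[v_0]-[v_i]+\tau[p]$, then $c=[v_0]-[v_j]-[v_k]-\sigma[w]-\tau[p]$. Nothing cancels, by Lemma~\ref{l:facts}(1) and (3). So $c$ has odd size at least $5$.

A charged primal coordinate has size $4$, or size $6$ and three non-zero coefficients. Thus in both cases $c$ is not charged, and it is not attached either. It follows that $\nu\le4$ and that the sum in \eqref{e:count} is at least $-4+2$, a contradiction.

\smallskip
\emph{Now suppose that Case 2 does not occur.} Then no coordinate of Case 8 is uncharged. So $\nu=3$, with one uncharged coordinate for each leaf. Without twins we would have three attached coordinates of odd size. Hence there are twins. We use the notation of Lemma~\ref{l:twin}, and call the third leg $L''$.

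If $\zeta$ is a tree edge, $[v_0]+\sigma\partial\zeta$ is a coordinate of odd size. It involves $v_0$, since its size is not $1$. It vanishes on $L''$, and it differs from $\partial\gamma_k$ at the end point of $\zeta$. So again all three coordinates in \eqref{e:centre} have odd size, which is impossible.

Thus $\zeta$ is a hair and $\gamma'=\ep_k+\sigma\zeta$ is a pair. The leaf of $L''$ falls under Case 6 or Case 10. It provides a central gap $t$ with $b$ edges, the first of which we call $\ep$, and pairs $\ep+\tau\eta_j$ for $d\ge b+1$ hairs $\eta_j$.

Each of these pairs has an edge in $L''$. By Lemma~\ref{l:facts}(2) it shares no edge with $\gamma_1,\dots,\gamma_k,\gamma'$. Its primal coordinate also differs from theirs. Consequently the dual coordinates of the $\gamma_i$, of $\gamma'$ and of the $\ep+\tau\eta_j$ are mutually orthogonal.

Let $\Pi$ be the path from $v_0$ to $r$ through the first hair of $L$. Let $\eta$ be the hair following $t$; it is not one of the $\eta_j$. Together, $\Pi$, $t$ and $\eta$ form a cycle $Z$ with $|Z|^2=|\Pi|+b+1$. This cycle has product $\pm1$ with the $|\Pi|$ pairs $\gamma_i$ for which $\ep_i\in\Pi$, and with the $d\ge b+1$ pairs $\ep+\tau\eta_j$. These account for all of $|Z|^2$, so $Z\cdot\gamma'=0$.

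This forces $\zeta=\eta$ and $\sigma=+$. The hairs $\zeta$ and $\ep_k'$ are at the same vertex, so the gap $t^+$ is empty. Writing $t''$ for the central gap of $L''$, we get $\delta\gamma'=-\gp{t''}-\gp{t^+}$. This coordinate has type (C3c), so $\Gamma$ is a candidate, contrary to our assumption.
\end{proof}

\end{document}
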